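# Weakly Generic Conditions and Well-Ordered Unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ZFC, a forcing condition is generic for a countable elementary submodel as soon as it forces that the submodel acquires no new ground-model sets, or just no new ordinals. Bromham and Karagila ask whether Dependent Choice suffices for either criterion. We answer both questions negatively. Over ZF + DC, the criterion with ordinals is valid exactly when every set is built from singletons by iterated well-ordered unions. Under Blass's axiom of small violations of choice, the same condition characterizes the criterion with ground-model sets. The main step is the construction of an atomless complete Boolean algebra with an ultrafilter that meets every maximal antichain.

**MSC class:** 03E25, 03E40, 06E10

## 1. Introduction

Proper forcing rests on the notion of a generic condition. Given a countable elementary submodel $M$, a condition $q$ is $M$-generic if it forces the generic filter $G$ to meet, inside $M$, every dense set belonging to $M$. In ZFC there are two convenient tests for this [13, Ch. III]. It is enough that $q$ forces $M[G]\cap V=M$, and it is even enough that $q$ forces $M[G]$ and $M$ to contain the same ordinals.

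These tests use the Axiom of Choice twice. First, a dense set is refined to a maximal antichain, so that there is a name for the member of the antichain selected by $G$. Second, the antichain is well-ordered, so that this name can be replaced by a name for an ordinal.

Much of the surrounding theory needs far less choice. Asperó and Karagila [1] develop proper forcing from Dependent Choice (DC) and show that it preserves DC, whereas forcing in general can destroy weak choice principles [10]. On the other hand, Karagila and Schweber [7] show that the usual formulations of the countable chain condition come apart without choice. Continuing that work, Bromham and Karagila [4, Question 5.6] ask whether ZF + DC proves the first test valid, and whether one can further restrict to names for ordinals.

We show that neither test is provable in ZF + DC, and we identify what is missing. Let $\mathcal W$ be the least class that contains the singletons and is closed under well-ordered unions. Over ZF + DC, the test with ordinals is valid if and only if every set lies in $\mathcal W$. This condition is strictly weaker than the Axiom of Choice.

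The first test is harder to refute, since a counterexample has to control antichains that cannot be well-ordered. We prove that it too is equivalent to $V=\mathcal W$, under an additional axiom which holds in $L(\mathbb R)$ and in every symmetric extension of a model of ZFC. We do not know whether this equivalence holds without the additional axiom. The negative answer to the question does not depend on that point.

The main technical result concerns ultrafilters. In ZFC, an ultrafilter on a complete Boolean algebra that meets every maximal antichain is principal. Under the additional axiom, we show that any set outside $\mathcal W$ gives rise to a nonprincipal one. Such an ultrafilter decides every name for a ground-model set, and yet it misses a dense set.

Section 2 states the two characterizations (Theorems 1 and 2), the resulting independence statement (Corollary 3), and a stronger counterexample in Solovay's model (Theorem 4). Section 3 states the result on ultrafilters (Theorem 5), which yields Theorem 2. Section 4 contains the proofs.

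## 2. Characterization Theorems and Discussion

### 2.1 Notation

We work in ZF. A *forcing* is a preorder $\mathbb P$ with a greatest element, and $q\le p$ means that $q$ is stronger. A set $b\subseteq\mathbb P$ is *regular open* if it is downward closed and contains every condition below which it is dense. These sets form a complete Boolean algebra $\mathbb B(\mathbb P)$. An *antichain* of a complete Boolean algebra is a set of pairwise disjoint nonzero elements. A *partition* is an antichain with join $1$, that is, a maximal antichain.

A *model for* $\mathbb P$ is a countable $M\prec V_\theta$ with $\mathbb P\in M$. Here $\theta$ is an uncountable cardinal above both the rank of $\mathbb P$ and the Hartogs number of $\mathcal P(\mathcal P(\mathbb P))$. Under DC, such models exist for every such $\theta$.

Let $\mathcal W_0$ be the class of sets with at most one element. For $\alpha>0$, let $\mathcal W_\alpha$ consist of the unions of ordinal-indexed families of members of $\bigcup_{\beta<\alpha}\mathcal W_\beta$. Then $\mathcal W=\bigcup_\alpha\mathcal W_\alpha$. This class is used by Blass in [2]. The *level* of $Z\in\mathcal W$ is the least $\alpha$ with $Z\in\mathcal W_\alpha$.

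### 2.2 Generic Conditions

Let $M$ be a model for $\mathbb P$. A condition $q$ is

- *$M$-generic* if $q\Vdash \dot G\cap D\cap M\neq\varnothing$ for every dense $D\in M$;
- *weakly $M$-generic* if $q\Vdash(\dot x\in V\to\dot x\in M)$ for every name $\dot x\in M$;
- *ordinal $M$-generic* if $q\Vdash\dot\alpha\in M$ for every name $\dot\alpha\in M$ for an ordinal.

Each property implies the next. The converses are governed by the following axiom.

**Axiom 1.** *Every set belongs to $\mathcal W$.*

Axiom 1 says that a member of any set can be located by finitely many questions with ordinal answers. Each question may depend on the previous answers, and no uniform way of choosing the questions is required.

**Theorem 1** (ZF + DC). *The following are equivalent:*

1. *Axiom 1 holds.*
2. *For every forcing and every model $M$ for it, each ordinal $M$-generic condition is $M$-generic.*
3. *For every forcing and every model $M$ for it, each ordinal $M$-generic condition is weakly $M$-generic.*

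To compare weakly generic conditions with generic ones, we use Blass's axiom of *small violations of choice* [3].

**Axiom 2.** *There is a set $S$ such that every nonempty set is a surjective image of $S\times\lambda$ for some ordinal $\lambda$.*

Axiom 2 holds in $L(\mathbb R)$, with $S=\mathbb R$, and in every set-sized symmetric extension of a model of ZFC.

**Theorem 2** (ZF + DC + Axiom 2). *The following are equivalent:*

1. *Axiom 1 holds.*
2. *For every forcing and every model $M$ for it, each weakly $M$-generic condition is $M$-generic.*

*If they fail, there is a single forcing such that, for every model $M$ for it, some weakly $M$-generic condition has no $M$-generic extension.*

**Remark.** Suppose that every well-ordered family of nonempty sets has a choice function. Then a well-ordered union of well-orderable sets is well-orderable, so Axiom 1 is equivalent to the Axiom of Choice. In this situation Theorems 1 and 2 say that the two tests require full choice.

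Dependent Choice alone leaves both possibilities open.

**Corollary 3.** *If ZF is consistent, then each of the following is consistent with ZF + DC.*

1. *Some weakly $M$-generic condition is not $M$-generic.*
2. *The Axiom of Choice fails, but the three notions of genericity always coincide.*

Since weakly generic conditions are ordinal generic, part 1 answers both halves of [4, Question 5.6].

With an inaccessible cardinal we obtain an explicit forcing for which the failure is total. Let $\mathbb M$ consist of the pairs $(F,Z)$ of disjoint sets of reals with $F$ finite and $Z$ countable, ordered by reverse inclusion in each coordinate. This is an unordered form of Mathias–Prikry forcing for the co-countable filter. By *Solovay's model* we mean the $L(\mathbb R)$ of a $\mathrm{Col}(\omega,{<}\kappa)$-extension of a model of ZFC in which $\kappa$ is inaccessible. It satisfies DC [14].

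**Theorem 4.** *The following hold in Solovay's model.*

1. *Every antichain of $\mathbb B(\mathbb M)$ is countable.*
2. *For every model $M$ for $\mathbb M$, all conditions are weakly $M$-generic and none is $M$-generic.*
3. *$\mathbb M$ adds an infinite Dedekind-finite set of reals.*

So if properness were defined using weakly generic conditions, proper forcing could destroy even countable choice.

## 3. A General Result on Ultrafilters

Let $\mathbb B$ be a complete Boolean algebra. Call an ultrafilter $U$ on $\mathbb B$ *decisive* if it meets every partition. Principal ultrafilters are decisive.

If $U$ is nonprincipal, the nonzero elements outside $U$ are dense. Indeed, for $b\in U$ there is $c\in U$ with $b\not\le c$, and then $b\wedge\neg c$ is such an element. In ZFC this dense set contains a partition, so $U$ is not decisive. Under Axiom 2, we can say exactly how much choice this conclusion needs.

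**Theorem 5** (ZF + Axiom 2). *The following are equivalent:*

1. *Axiom 1 fails.*
2. *Some complete Boolean algebra has a nonprincipal decisive ultrafilter.*
3. *Some atomless complete Boolean algebra has a decisive ultrafilter.*

Thus, when Axiom 2 holds and Axiom 1 fails, genericity cannot be defined by maximal antichains, even on complete Boolean algebras. With that definition, the ground model would contain a generic ultrafilter for an atomless algebra.

## 4. Proofs

### 4.1 Preliminaries

Let $M$ be a model for $\mathbb P$ and let $\dot x\in M$ be a name. The nonzero Boolean values among $[\![\dot x=\check x]\!]$, for $x\in V$, and $[\![\dot x\notin V]\!]$ form a partition $A(\dot x)$ of $\mathbb B(\mathbb P)$. It is definable in $V_\theta$ from $\mathbb P$ and $\dot x$, so it belongs to $M$. A nonzero value $[\![\dot x=\check x]\!]$ determines $x$. Hence

$$0\ne[\![\dot x=\check x]\!]\in M\quad\Longrightarrow\quad x\in M. \tag{$*$}$$

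**Lemma 1.** *$\mathcal W$ is closed under subsets. If $I\in\mathcal W$ and $(Z_i)_{i\in I}$ is a family of members of $\mathcal W$, then $\bigcup_{i\in I}Z_i\in\mathcal W$.*

*Proof.* The first claim follows by induction on the level. For the second, use induction on the level of $I$. Level $0$ is trivial. Otherwise write $I=\bigcup_{\xi<\mu}I_\xi$ with each $I_\xi$ of smaller level. Each set $\bigcup_{i\in I_\xi}Z_i$ is in $\mathcal W$. Their levels are bounded by Replacement, so their union is in $\mathcal W$. ∎

For the rest of this subsection, fix a set $X\notin\mathcal W$. Let $\mathrm{OD}(X,a)$ be the class of sets definable from $X$, $a$ and ordinals. By reflection, this class is definable uniformly in $X$ and $a$, and it carries a definable well-order [5, Ch. 13]. Put

$$\mathrm{cl}(a)=\bigcup\{Z\subseteq X: Z\in\mathcal W\cap\mathrm{OD}(X,a)\}.$$

This is a well-ordered union, so $\mathrm{cl}(a)\in\mathcal W$. In particular $\mathrm{cl}(a)\neq X$. The operation $\mathrm{cl}$ is definable from $X$. If $a\in\mathrm{OD}(X,b)$, then $\mathrm{cl}(a)\subseteq\mathrm{cl}(b)$. Finally, $\mathrm{cl}(a)$ contains every member of $X\cap\mathrm{OD}(X,a)$.

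**Lemma 2.** *Suppose that $x\in X\setminus\mathrm{cl}(a)$ and that $Y\in\mathrm{OD}(X,a)$ is nonempty. Then $x\notin\mathrm{cl}((a,y))$ for some $y\in Y$.*

*Proof.* The set $\bigcap_{y\in Y}\mathrm{cl}((a,y))$ belongs to $\mathrm{OD}(X,a)$. It belongs to $\mathcal W$ by Lemma 1. So it is contained in $\mathrm{cl}(a)$ and omits $x$. ∎

The next lemma is an analogue of Neumann's separation lemma for permutation groups [11], with $\mathcal W$ in place of the finite sets. Its proof adapts the familiar kernel argument for families of finite sets.

**Lemma 3.** *Let $T\in\mathrm{OD}(X,a)$ be a nonempty family of finite subsets of $X\setminus\mathrm{cl}(a)$. Then for every $Z\subseteq X$ in $\mathcal W$, some member of $T$ is disjoint from $Z$.*

*Proof.* Passing to the members of least size, we may assume that all members of $T$ have size $n$. Say that $Z\subseteq X$ *blocks* a finite set $R\subseteq X$ if $Z\in\mathcal W$ and $Z$ meets $F\setminus R$ whenever $R\subseteq F\in T$. Call $R$ *free* if nothing blocks it. Every member of $T$ is free. Every free set is contained in a member of $T$, since otherwise it is blocked vacuously. We must show that $\varnothing$ is free.

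Let $\mathcal K$ be the family of inclusion-minimal free sets, and put $\mathcal K_R=\{R'\in\mathcal K:R\subseteq R'\}$. We show by downward induction on $|R|$ that $\mathcal K_R\in\mathcal W$. If $|R|>n$, then $\mathcal K_R$ is empty. If $R$ is free, then $\mathcal K_R\subseteq\{R\}$. Suppose that $Z$ blocks $R$. Then $Z$ also blocks every finite $R'\supseteq R$ disjoint from $Z\setminus R$. Therefore

$$\mathcal K_R=\bigcup_{z\in Z\setminus R}\mathcal K_{R\cup\{z\}},$$

which lies in $\mathcal W$ by the induction hypothesis and Lemma 1.

So $\mathcal K=\mathcal K_\varnothing\in\mathcal W$, and $\bigcup\mathcal K\in\mathcal W$ by Lemma 1. Since $\bigcup\mathcal K$ is definable from $X$ and $T$, it is contained in $\mathrm{cl}(a)$. Now take $F\in T$ and a minimal free set $R\subseteq F$. Then $R\subseteq F\cap\mathrm{cl}(a)=\varnothing$. ∎

**Lemma 4.** *Let $U$ be a decisive ultrafilter on $\mathbb B$. If $D\subseteq\mathbb B\setminus U$ and $D\in\mathcal W$, then $\bigvee D\notin U$.*

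*Proof.* By induction on the level of $D$, it suffices to treat a well-ordered family $(b_\xi)_{\xi<\mu}$ of elements outside $U$. The nonzero elements among $b_\xi\wedge\neg\bigvee_{\eta<\xi}b_\eta$, for $\xi<\mu$, and $\neg\bigvee_{\xi<\mu}b_\xi$ form a partition. Only the last element can belong to $U$, so it does. ∎

### 4.2 Proof of Theorem 5

**1 ⇒ 2.** Fix $X\notin\mathcal W$, and let $S$ witness Axiom 2. Put $K=[S]^{<\omega}\times[X]^{<\omega}$ and fix a surjection

$$e:S\times\lambda\to\mathcal P(K).$$

For finite $p\subseteq S$, let $c(p)=\mathrm{cl}((e,s))$, where $s$ is a finite sequence enumerating $p$. Any finite sequence from $p$ is ordinal definable from $s$. So $c(p)$ does not depend on the enumeration, and $p\subseteq p'$ implies $c(p)\subseteq c(p')$. Define

$$\mathbb Q=\{(p,F)\in K:F\cap c(p)=\varnothing\},$$

ordered by reverse inclusion in each coordinate. The conditions $(p,\varnothing)$ form a directed set, so

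$$U=\{b\in\mathbb B(\mathbb Q):(p,\varnothing)\in b\text{ for some }p\}$$

is a proper filter.

We claim that $U$ meets every partition $A$. The set $D=\bigcup A$ is dense in $\mathbb Q$. Since $D\subseteq K$, we have $D=e(t,\xi)$ for some $t\in S$ and $\xi<\lambda$. Take $(p,F_0)\in D$ extending $(\{t\},\varnothing)$, and let $a$ be the member of $A$ containing it. Put

$$T=\{F:(p,F)\in D\}.$$

For $F\in T$, the conditions $(p,F)$ and $(p,F_0)$ have the common extension $(p,F\cup F_0)$. Distinct members of $A$ are disjoint and downward closed, so

$$(p,F)\in a\quad\text{for every }F\in T.$$

Because $t\in p$, the family $T$ is ordinal definable from $e$ and an enumeration of $p$. It is nonempty, and its members are disjoint from $c(p)$.

Let $(p',F')$ be any extension of $(p,\varnothing)$. By Lemma 3, some $F\in T$ is disjoint from $c(p')$. Then $(p',F\cup F')$ is a condition extending both $(p',F')$ and $(p,F)$, so it lies in $a$. Thus $a$ is dense below $(p,\varnothing)$. By regularity $(p,\varnothing)\in a$, and so $a\in U$.

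This proves the claim. Applied to the partitions $\{b,\neg b\}$, it shows that $U$ is an ultrafilter. Hence $U$ is decisive.

It remains to show that $U$ has no least element. Let $b\in U$, say $(p,\varnothing)\in b$. Take $x\in X\setminus c(p)$, so that $(p,\{x\})\in b$. The subset $\{(\varnothing,\{x\})\}$ of $K$ equals $e(t,\xi)$ for some $t$ and $\xi$, and therefore $x\in c(\{t\})$. So $(p,\{x\})$ is incompatible with $(\{t\},\varnothing)$. The least regular open set containing $(\{t\},\varnothing)$ is then a member of $U$ that does not include $b$.

**2 ⇒ 3.** Let $U$ be nonprincipal and decisive on $\mathbb B$, and let $b$ be the complement of the join of all atoms. The atoms, together with $b$ if it is nonzero, form a partition. As $U$ contains no atom, $b\in U$. The algebra of elements below $b$ is complete and atomless, and the restriction of $U$ to it is decisive.

**3 ⇒ 1.** Let $U$ be decisive on $\mathbb B$. Under Axiom 1, Lemma 4 applies to $D=\mathbb B\setminus U$. Then $\neg\bigvee D$ is the least element of $U$, and so it is an atom. ∎

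### 4.3 Proof of Theorems 1 and 2

*Axiom 1 implies that ordinal generic conditions are generic.* Let $q$ be ordinal $M$-generic for $\mathbb P$. If no subset of $\mathbb P$ has level $\alpha$, then none has a larger level. So the levels of subsets of $\mathbb P$ are less than the Hartogs number of $\mathcal P(\mathcal P(\mathbb P))$. The decompositions witnessing these levels can be taken without repetitions, and then they lie in $V_\theta$. Hence the level function on $\mathcal P(\mathbb P)$ is definable in $V_\theta$.

We prove, by induction on the level of $D$, that for every $D\subseteq\mathbb P$ in $M$,

$$q\Vdash\big(\dot G\cap D\ne\varnothing\ \to\ \dot G\cap D\cap M\ne\varnothing\big).$$

At level $0$ we have $D\subseteq M$. Otherwise, by elementarity, $M$ contains a sequence $(D_\xi)_{\xi<\mu}$ of sets of smaller level with union $D$. Consider

$$\dot\alpha=\Big\{(\check\eta,p):\eta<\mu,\ p\text{ is incompatible with every member of }\textstyle\bigcup_{\xi\le\eta}D_\xi\Big\}.$$

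This name belongs to $M$. It names the least $\xi$ such that $G$ meets $D_\xi$, or $\mu$ if there is none. If $q\in G$ and $G$ meets $D$, then its value $\xi$ lies in $M\cap\mu$. So $D_\xi\in M$, and the induction hypothesis applies to $D_\xi$.

Taking $D$ dense gives 1 ⇒ 2 in both theorems. The implication 2 ⇒ 3 in Theorem 1 is immediate.

*Theorem 1, 3 ⇒ 1.* Suppose that $X\notin\mathcal W$. Let $\mathbb P$ consist of the members of $X$, pairwise incompatible, together with a greatest element. Fix a suitable $\theta$ and a point $x\in X\setminus\mathrm{cl}(\langle\mathbb P\rangle)$. We build $M$ by an omitting-types argument.

Call a finite sequence $s$ from $V_\theta$ *safe* if $x\notin\mathrm{cl}(s)$. The sequence $\langle\mathbb P\rangle$ is safe, and no safe sequence has $x$ as an entry. Appending an ordinal below $\theta$ preserves safety. If $s$ is safe and $V_\theta\models\exists y\,\varphi(y)$, where $\varphi$ has parameters from $s$, then the set of witnesses in $V_\theta$ belongs to $\mathrm{OD}(X,s)$. By Lemma 2, some witness can be appended safely.

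Using DC, build safe sequences $\langle\mathbb P\rangle=s_0\subseteq s_1\subseteq\cdots$ such that $s_{n+1}$ contains

- a witness for every instance of the first $n$ existential formulas that has parameters from $s_n$ and holds in $V_\theta$;
- the ordinal $f(x)$, for every entry $f$ of $s_n$ that is a function from $X$ to the ordinals.

Each step appends finitely many entries. Let $M$ be the set of all entries. By the Tarski–Vaught test, $M$ is a model for $\mathbb P$, and $x\notin M$.

Let $\dot\alpha\in M$ name an ordinal. Every $y\in X$ forces a value $f(y)$ for $\dot\alpha$, and $f\in M$. Thus $x\Vdash\dot\alpha=f(x)\in M$, so $x$ is ordinal $M$-generic. However, $M$ contains a name for the unique member of $G\cap X$, and $x$ forces its value to be $x\notin M$. So $x$ is not weakly $M$-generic.

*Theorem 2, 2 ⇒ 1 and the last assertion.* Suppose that Axiom 1 fails. By Theorem 5, some complete Boolean algebra $\mathbb B$ has a nonprincipal decisive ultrafilter. Let $\mathbb P=\mathbb B\setminus\{0\}$, and identify $\mathbb B(\mathbb P)$ with $\mathbb B$. Let $M$ be any model for $\mathbb P$. By elementarity, $M$ contains such an ultrafilter $U$. Put

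$$q=\bigwedge(U\cap M).$$

Since $M$ is countable, Lemma 4 gives $q\in U$. In particular $q\ne0$.

Let $\dot x\in M$ be a name. The unique member $a$ of $A(\dot x)\cap U$ belongs to $M$, so $q\le a$. Either $a=[\![\dot x\notin V]\!]$, or $a=[\![\dot x=\check x]\!]$ for some $x$, which lies in $M$ by $(*)$. So $q$ is weakly $M$-generic.

On the other hand, $\mathbb P\setminus U$ is a dense set in $M$. If $b\in(\mathbb P\setminus U)\cap M$, then $\neg b\in U\cap M$, so $b$ is incompatible with $q$. Hence no extension of $q$ is $M$-generic. ∎

### 4.4 Proof of Corollary 3

*Part 1.* Shelah [12] proved that if ZF is consistent, then so is ZF + DC + "every set of reals has the Baire property". The $L(\mathbb R)$ of a model of this theory satisfies the same theory, and also Axiom 2. By Theorem 2, it suffices to show that $\mathbb R\notin\mathcal W$ there. This follows from the standard fact that well-ordered unions of meager sets are then meager, whose proof we recall.

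Suppose that $E=\bigcup_{\xi<\mu}E_\xi$ is nonmeager, with each $E_\xi$ meager and $\mu$ least possible. Then $\mu$ is a limit ordinal. For $x\in E$, let $\ell(x)$ be the least $\xi$ with $x\in E_\xi$. For each $y\in E$, the set $\{x\in E:\ell(x)\le\ell(y)\}$ is meager. By the Kuratowski–Ulam theorem [8, Theorem 8.41], the relation $\{(x,y)\in E^2:\ell(x)\le\ell(y)\}$ is meager, and so is its converse. Thus $E^2$ is meager. The same theorem then shows that $E$ is meager, a contradiction.

*Part 2.* Over a model of ZFC, force with countable partial functions from $\omega_1\times\omega_1$ to $2$, and let $G$ be the generic filter. Let $\Gamma$ be the group of countable subsets of $\omega_1\times\omega_1$ under symmetric difference. It acts on conditions by flipping values. The subgroups

$$\Gamma_\alpha=\{g\in\Gamma:g\cap(\alpha\times\omega_1)=\varnothing\},\qquad\alpha<\omega_1,$$

generate a normal, countably complete filter. Let $N$ be the corresponding symmetric extension. A symmetric extension given by a countably closed forcing and a countably complete filter satisfies DC [6, Lemma 3.1]. By Theorem 1, it remains to show that $N$ satisfies Axiom 1 but not the Axiom of Choice.

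For a hereditarily symmetric name $\dot x$, put $O(\dot x)=\{(g\dot x)^G:g\in\Gamma\}$. The canonical name of this set is $\Gamma$-invariant. Let $\dot c_\alpha$ be the canonical name for the restriction of the generic function to $\alpha\times\omega_1$. The set $O(\dot c_\alpha)$ is obtained by applying the flips in $\Gamma$ to one function in $N$. As $\Gamma$ lies in the ground model, $O(\dot c_\alpha)$ is well-orderable in $N$.

Suppose that $\Gamma_\alpha$ fixes $\dot x$. If $(g\dot c_\alpha)^G=(h\dot c_\alpha)^G$, then $g\mathbin{\triangle}h\in\Gamma_\alpha$, so $g\dot x=h\dot x$. Hence $(g\dot c_\alpha)^G\mapsto(g\dot x)^G$ is a well-defined surjection from $O(\dot c_\alpha)$ onto $O(\dot x)$. Its canonical name is $\Gamma$-invariant, so $O(\dot x)$ is well-orderable in $N$.

Given $Y\in N$, enumerate in the ground model the names $\dot x_\xi$ appearing in a hereditarily symmetric name for $Y$. The sequence $(O(\dot x_\xi))_\xi$ lies in $N$, and its union includes $Y$. This proves Axiom 1.

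Finally, the sequence $(O(\dot c_\alpha))_{\alpha<\omega_1}$ has no choice function in $N$. Otherwise let $\dot f$ be a name for one, fixed by some $\Gamma_\alpha$. Some condition $r$ forces $\dot f(\alpha+1)=g\dot c_{\alpha+1}$ for some $g\in\Gamma$. Take $h=\{(\alpha,\beta)\}$ with $(\alpha,\beta)\notin\operatorname{dom}r$. Then $h$ fixes $r$ and $\dot f$, so $r$ forces $g\dot c_{\alpha+1}=hg\dot c_{\alpha+1}$. But these two functions differ at $(\alpha,\beta)$. ∎

### 4.5 Proof of Theorem 4

Let $V_0[G]$ be the $\mathrm{Col}(\omega,{<}\kappa)$-extension, and let $N$ be its $L(\mathbb R)$. The forcing $\mathbb M$ is the same in both, since its conditions are coded by reals. We use the following facts about $V_0[G]$; see [14] or [5, Ch. 26].

- **(a)** For every real $w$ and every $\delta<\kappa$, the set $\mathcal P(\delta)\cap V_0[w]$ is countable.
- **(b)** For all reals $s,u$, there are $\delta<\kappa$ and a $V_0[s]$-generic $g\subseteq\mathrm{Col}(\omega,\delta)$ with $u\in V_0[s][g]$.
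- **(c)** For every formula $\varphi$ with parameters in $V_0[s]$, there is a formula $\varphi^*$ with parameters in $V_0[s]$ with the following property. For all such $\delta,g$ and every real $u\in V_0[s][g]$, we have $V_0[G]\models\varphi(u)$ if and only if $V_0[s][g]\models\varphi^*(u)$.

Part 1 is proved by mutual genericity, a method used systematically by Larson and Zapletal [9].

*Part 1.* Let $A\in N$ be an antichain of $\mathbb B(\mathbb M)$. It is definable in $V_0[G]$ from ordinals and a real $s$. By (a), the set $R=\mathbb R\cap V_0[s]$ is countable in $N$. So it suffices to prove the following claim: if $(F_1,Z_1)$ and $(F_2,Z_2)$ lie in $\bigcup A$ and $F_1\cap R=F_2\cap R$, then they lie in the same member of $A$.

Write $E=F_1\cap R$, and let $u_i$ be a real coding $(F_i,Z_i)$. Let $\varphi(u)$ say that $u$ codes a condition $(F,Z)\in\bigcup A$ with $F\cap R=E$. Apply (b) and (c) to $u_1$. We obtain $\delta<\kappa$, a $\mathrm{Col}(\omega,\delta)$-name $\dot u\in V_0[s]$ for a real, and a condition $t$ forcing $\varphi^*(\dot u)$ over $V_0[s]$.

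By (a), there is a filter $g\ni t$ in $V_0[G]$ that is generic over $V_0[s,u_1,u_2]$. By (c), the real $\dot u^g$ codes some $(F,Z)\in\bigcup A$ with $F\cap R=E$. Moreover $F\cup Z\subseteq V_0[s][g]$.

Any real lying in both $V_0[s][g]$ and $V_0[s,u_1,u_2]$ belongs to $R$. Indeed, it has a name in $V_0[s]$, and a single condition decides all the digits of that name. Therefore, for $i=1,2$,

$$F\cap Z_i\subseteq E\cap Z_i=\varnothing,\qquad F_i\cap Z\subseteq E\cap Z=\varnothing.$$

So $(F,Z)$ is compatible with both $(F_1,Z_1)$ and $(F_2,Z_2)$. All three conditions therefore lie in the same member of $A$.

*Part 2.* Work in $N$, and let $M$ be a model for $\mathbb M$. For every name $\dot x\in M$, the partition $A(\dot x)\in M$ is countable, and hence is a subset of $M$. By $(*)$, every condition is weakly $M$-generic.

Given a condition $(F,Z)$, the dense set $D=\{(F',Z'):|F'|>|F|\}$ belongs to $M$. For every $(F',Z')\in D\cap M$, the set $F'$ has a point in $(M\cap\mathbb R)\setminus F$. So the extension

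$$\big(F,\ Z\cup((M\cap\mathbb R)\setminus F)\big)$$

is incompatible with every member of $D\cap M$. Hence $(F,Z)$ is not $M$-generic.

*Part 3.* Let $H$ be the union of the first coordinates of an $N$-generic filter on $\mathbb M$. By density, $H$ is an infinite set of reals of $N$, and it has finite intersection with every set that is countable in $N$. By part 1 and countable choice in $N$, every $\omega$-sequence of reals of $N$ in the extension has its range inside such a set. So $H$ has no countably infinite subset. ∎

## References

[1] D. Asperó and A. Karagila. Dependent choice, properness, and generic absoluteness. *Review of Symbolic Logic* 14, 2021.

[2] A. Blass. A model without ultrafilters. *Bulletin de l'Académie Polonaise des Sciences* 25, 1977.

[3] A. Blass. Injectivity, projectivity, and the axiom of choice. *Transactions of the American Mathematical Society* 255, 1979.

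[4] C. Bromham and A. Karagila. Comments on choiceless chain conditions. arXiv:2608.26230, 2026.

[5] T. Jech. *Set Theory*, third edition. Springer, 2003.

[6] A. Karagila. Preserving dependent choice. *Bulletin of the Polish Academy of Sciences, Mathematics* 67, 2019.

[7] A. Karagila and N. Schweber. Choiceless chain conditions. *European Journal of Mathematics* 8, 2022.

[8] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[9] P. B. Larson and J. Zapletal. *Geometric Set Theory*. American Mathematical Society, 2020.

[10] G. P. Monro. On generic extensions without the axiom of choice. *Journal of Symbolic Logic* 48, 1983.

[11] P. M. Neumann. The structure of finitary permutation groups. *Archiv der Mathematik* 27, 1976.

[12] S. Shelah. Can you take Solovay's inaccessible away? *Israel Journal of Mathematics* 48, 1984.

[13] S. Shelah. *Proper and Improper Forcing*, second edition. Springer, 1998.

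[14] R. M. Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. *Annals of Mathematics* 92, 1970.
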